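\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\k{{\Bbbk}}
\def\g{{\mathfrak g}}
\def\m{{\mathfrak m}}
\def\t{{\mathfrak t}}
\def\cc{{\mathfrak c}}
\def\yy{{\mathfrak y}}
\def\jj{{\mathfrak j}}
\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\OO{{\mathcal O}}
\def\NN{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\QQ{{\mathcal Q}}
\def\ker{\mathrm{Ker}\,}
\def\ad{\mathrm{ad}\,}
\def\res{\mathrm{res}}
\def\codim{\mathrm{codim}\,}
\def\xtop{x^{\rm top}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Regular elements of restricted Lie algebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification}. Primary 17B50. Secondary 13A50.}

\begin{abstract}
\noindent
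Let $\g$ be the Jacobson--Witt algebra $W_n$ over an algebraically closed field of any characteristic $p>0$, or one of the simple restricted Lie algebras $S_n$, $H_n$, $K_n$ with $p>2$. We determine the regular elements of $\g$. This answers two questions of Premet, who treated $W_n$ for $p>2$. Let $\varphi$ be the map on $\g$ defined by the characteristic polynomial in the natural representation. We prove that $\varphi$ is smooth exactly at the derivations whose ring of constants has the least possible dimension, except for seven pairs $(\g,p)$ for which this is false. All fibres of $\varphi$ are reduced and irreducible, and in types $S$, $H$, $K$ they are normal. In particular, the nilpotent cone of a contact algebra is irreducible.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}
Throughout, $\k$ is an algebraically closed field of characteristic $p>0$ and $A=\k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p)$, with maximal ideal $\m$. We write $W=W_n$ for the Lie algebra of derivations of $A$. The letter $\g$ stands either for $W_n$, with $p$ arbitrary, or, when $p>2$, for one of its simple restricted subalgebras $S_n$ ($n\ge3$), $H_n$ ($n=2m\ge2$) and $K_n$ ($n=2m+1\ge3$). Put $\mu=n,\ n-1,\ m,\ m+1$ in these four cases. The characteristic polynomial of $D\in\g$ on $A$ is the $p^{n-\mu}$th power of a polynomial
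$$\Phi_D(t)=t^{p^\mu}+\textstyle\sum_{i=0}^{\mu-1}\varphi_i(D)t^{p^i},$$
and the $\varphi_i$ define a morphism $\varphi\colon\g\to\A^\mu$; see Proposition~\ref{p1}. Its zero fibre is the nilpotent cone $\NN$ of $\g$. We call $D$ {\it regular} if its centraliser $\cc(D)$ in $\g$ has minimal dimension. By $\ker D$ we mean the kernel of $D$ on $A$.

\subsection{}\label{known}
Let $\g=W_n$, where $p>2$ and $(p,n)\ne(3,1)$. Building on \cite{P91}, Premet proved in \cite[Theorems~1 and~2]{P14} that the following conditions are equivalent: $D$ is regular; the differentials ${\rm d}\varphi_i$ are linearly independent at $D$; $\ker D=\k$. The first equivalence is an analogue of Kostant's criterion \cite{K63}, and for $p>3$ the second was also obtained by Chang \cite{Cha}. Premet showed further that the only normal fibres of $\varphi$ are the smooth ones. He ended his paper by asking for the regular elements of $W_n$ in characteristic $2$ and for those of $S_n$, $H_n$ and $K_n$.

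For the last three series the work known to us concerns invariants and the conjecture of \cite{P89} that the nilpotent cone of a finite dimensional restricted Lie algebra is irreducible. Skryabin \cite{Sk02a} proved the conjecture for Poisson algebras. For $p>3$, it was proved for $S_n$ by Wei, Chang and Lu \cite{WCL}, and Chang \cite{Cha} extended irreducibility to the other fibres. Wei \cite{Wei} showed, also for $p>3$, that the nilpotent cone of $H_n$ is irreducible and normal. The contact series is not among the known cases listed in \cite{Che}.

\subsection{}
We answer both of Premet's questions. Let $s(D)$ be the dimension of the span of the values at the origin of $D,D^p,D^{p^2},\ldots$. Some linear combination $E=D^{p^s}+\cdots$ of $D,\ldots,D^{p^s}$ then vanishes at the origin. Let $\rho(D)$ be $s(D)$ plus the dimension of the $\F_p$-span of the eigenvalues of the linear part of $E$. One always has $\rho(D)\le\mu$ and $\dim\ker D\ge p^{n-\mu}$, and Theorem~\ref{t1} says that equality holds in one of these if and only if it holds in the other. By Theorems~\ref{t4} and~\ref{t5}, the regular elements are as follows.
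\begin{itemize}
\item In $W_n$ with $(p,n)\ne(2,2),(3,1)$, and in $K_{2m+1}$ with $p\nmid m+2$, they are the $D$ with $\rho(D)=\mu$.
\item In $H_{2m}$, and in $K_{2m+1}$ with $p\mid m+2$, they are the $D$ with $\rho(D)=\mu$ and $1\notin D(A)$.
\item In $S_n$ they are the $D$ with $\varphi_0(D)\ne0$, together with the $D$ which have $s(D)=n-1$ and satisfy an explicit linear condition.
\end{itemize}
The two excluded Witt algebras are $\mathfrak{sl}_3$ and $\mathfrak{sl}_2$.

\subsection{}\label{exc}
Call the pair $(\g,p)$ {\it exceptional} if it is one of
$$(W_1,2),\quad (W_1,3),\quad (W_2,2),\quad (H_2,3),\quad (H_2,5),\quad (H_4,3),\quad (S_3,3).$$
Theorem~\ref{t3} states that the smooth locus of $\varphi$ equals $\{D\mid\rho(D)=\mu\}$ if and only if $(\g,p)$ is not exceptional. Hence Kostant's criterion holds for $W_n$ in characteristic $2$ when $n\ge3$, and for $K_{2m+1}$ when $p\nmid m+2$. It fails for all the remaining algebras of types $S$, $H$, $K$. Theorem~\ref{t2} shows that every fibre of $\varphi$ is a reduced irreducible complete intersection, normal in types $S$, $H$, $K$. Thus the conjecture of \cite{P89} holds for the contact algebras.

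\subsection{}
Our method is to show that the set $\{\rho<\mu\}$ has pure codimension $2$ or $3$ and that $s=\mu-1$ at its general points, where direct computation is possible. Several ingredients come from earlier work. Differentiating the equation satisfied by $D$, and multiplying $D$ by elements of $\ker D$, are devices of \cite{P91,P14}. The largest $D$-stable ideal is used in \cite{Sk14,P14}. In the Hamiltonian case, the monomials in the Hamiltonians of the $D^{p^i}$ and the open set $\{s=\mu\}$ were introduced in \cite{Sk02a}. Codimension two arguments like Lemma~\ref{l2} are standard in invariant theory; compare \cite{Sk02b}. The results of \cite{P14} are quoted only for $W_1$ and $W_2$ with $p$ odd.

\section{\bf Generalities on derivations and their constants}

\subsection{}\label{ss1}
The image of $X\in W$ in $T=W/\m W$ is written $X(0)$. For a vector space $U$, let $\OO(U)$ be the algebra of truncated polynomial functions on $U$, so that $\mathrm{gr}\,A=\OO(T)$. If $X(0)=0$, then $\ad X$ induces an endomorphism $J(X)$ of $T$. We have $J(X^p)=J(X)^p$, and the eigenvalues of $X$ on $A$ form the $\F_p$-span of those of $J(X)$. Let $\int f$ be the coefficient of $\xtop=x_1^{p-1}\cdots x_n^{p-1}$ in $f\in A$. The form $\int fg$ is nondegenerate, and $\int X(f)=-\int f\,\mathrm{div}X$. We use the following descriptions of the simple algebras. All three are closed under $p$th powers; see \cite[Ch.~4]{SF}.

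In type $S$, put $\omega=dx_1\wedge\cdots\wedge dx_n$. For $\beta\in\Omega^{n-2}$ define $X_\beta$ by $i_{X_\beta}\omega=d\beta$. Then $S_n$ is the set of all $X_\beta$. Dually, $X\in S_n$ if and only if $\int\theta(X)=0$ for all closed $1$-forms $\theta$.

In type $H$, the variables are $x_i,y_i$ ($1\le i\le m$) and $\omega=\sum dx_i\wedge dy_i$. Define $X_f$ by $i_{X_f}\omega=-df$. Then $H_n=\{X_f\mid\int f=0\}$.

In type $K$, there is one more variable $z$, and $\alpha=dz-\sum y_i\,dx_i$. The contact field with $\alpha(X_f)=f$ is
\begin{equation}\label{contact}
X_f=\big(f-\textstyle\sum y_if_{y_i}\big)\partial_z-\sum f_{y_i}\partial_{x_i}+\sum(f_{x_i}+y_if_z)\partial_{y_i}.
\end{equation}
The algebra $K_n$ consists of all $X_f$ if $p\nmid m+2$, and of those with $\int f=0$ otherwise. The hyperplane $\Pi=\ker\alpha(0)\subset T$ is symplectic. We have $X_f(0)=0$ if and only if $f\in\k z+\m^2$. In that case $J(X_f)$ is conformally symplectic on $\Pi$, and its multiplier $-f_z(0)$ is its eigenvalue on $T/\Pi$.

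We shall use the symplectisation $\hat A=A[\zeta]/(\zeta^p-1)$, a truncated polynomial ring in $2\mu$ variables with symplectic form $d(\zeta\alpha)$. The derivation $\hat X_f=X_f-f_z\zeta\partial_\zeta$ is the only extension of $X_f$ that kills $\zeta\alpha$, and its Hamiltonian is $\zeta f$. So $X\mapsto\hat X$ is a restricted embedding. For $j\in\F_p$ let $A_j=\zeta^jA$, viewed as $A$ with $X_f$ acting by $g\mapsto X_f(g)-jf_zg$. Since $\mathrm{div}X_f=(m+1)f_z$, the form $\int fg$ gives
\begin{equation}\label{dual}
A_j^*\cong A_{-m-1-j}.
\end{equation}

Put $\PP=W,\ \Omega^{n-2},\ A,\ A_1$ in types $W,S,H,K$ respectively, with $X_\beta=\beta$ in type $W$. Then $[D,X_\beta]=X_{D\beta}$ for $D\in\g$ and $\beta\in\PP$.

The {\it diagonal torus} of $\g$ has dimension $\mu$. It is spanned by the $x_i\partial_i$ in type $W$, by the $x_i\partial_i-x_n\partial_n$ ($i<n$) in type $S$, by the $x_i\partial_{x_i}-y_i\partial_{y_i}$ in type $H$, and by the latter and $z\partial_z+\sum y_i\partial_{y_i}$ in type $K$. Replacing $x_i$ by $1+x_i$ (for $i<n$ only in type $S$) and $z$ by $1+z$ gives the {\it shifted torus} of $\g$, which embeds in $T$.

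\subsection{}\label{ss2}
A $p$-polynomial $Q$ is a linear combination of the $t^{p^i}$. All its roots have the same multiplicity. We put $\dot Q(t)=Q(t)/t$. The differential of $X\mapsto Q(X)$ at $D$ is $\dot Q(\ad D)$.

Fix $D\in W$ and put $D_i=D^{p^i}$. Let $P$ be the monic $p$-polynomial of least degree $p^s$ with $P(D)(0)=0$, and let $E=P(D)$. Since $\m W$ is closed under $p$th powers, division with remainder shows that a $p$-polynomial $Q$ satisfies $Q(D)(0)=0$ if and only if $Q=Q_1\circ P$ for a $p$-polynomial $Q_1$. So $D_0(0),\ldots,D_{s-1}(0)$ is a basis of the span $V$ of all $D_i(0)$. Note that $J(E)V=0$. Let $\Lambda$ be the $\F_p$-span of the eigenvalues of $J(E)$, and put
$$\rho=s+\dim_{\F_p}\Lambda.$$
Equivalently, $\rho$ is the codimension, in the span of the $D_i$, of the nilpotent elements which vanish at $0$. In type $K$ this shows that $\rho(\hat D)=\rho(D)$, because a nilpotent $X_f$ with $X_f(0)=0$ has $f_z(0)=0$.

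A {\it $D$-module} is a finitely generated $A$-module $M$ with an operator $D$ such that $D(av)=D(a)v+aD(v)$. Let $I=\{a\in A\mid(D^ja)(0)=0\text{ for all }j\ge0\}$, the largest proper $D$-stable ideal of $A$.

\begin{lemma}\label{l1}
Let $M$ be a $D$-module.
\begin{itemize}
\item[(i)] If $M$ is free of rank $l$, the leading term of any $v\in M$ with $Dv=0$ lies in $\OO(T/V)\otimes M/\m M$. Such a $v$ is zero if it lies in $\m^{(n-s)(p-1)+1}M$. Moreover, $\dim\ker D|_M\le lp^{n-\rho}$.
\item[(ii)] If $M$ is free, the map $M\to(M/\m M)^{p^s}$, $v\mapsto(D^jv)_{0\le j<p^s}$, is onto.
\item[(iii)] We have $E(A)\subseteq I$, and $P$ is the characteristic polynomial of $D$ on $A/I$. The linear parts of the elements of $I$ fill the annihilator $V^0$ of $V$.
\item[(iv)] There is $h\in A$ with $\dot P(D)(hv)\equiv v\pmod{\m M}$ for all $v\in M$.
\end{itemize}
\end{lemma}
\begin{proof}
If $M$ is free, $D_i$ acts on $\mathrm{gr}\,M$ as differentiation along $D_i(0)$. This gives the first two claims of (i). The leading terms in question are also killed by $E$. Every eigenvalue of $E$ on $\OO(T/V)$ has multiplicity $p^{n-\rho}$, and the bound follows.

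Choose $x_1,\ldots,x_s\in\m$ dual to $D_0(0),\ldots,D_{s-1}(0)$ and let $B$ be the subalgebra they generate. If $j=\sum j_ip^i<p^s$ in base $p$, then $D^j=\prod D_i^{j_i}$. The value of this operator at $0$ vanishes on the monomials in $B$ of degree at least $\sum j_i$, except on $\prod x_{i+1}^{j_i}$. So (ii) follows by triangularity. Since $D^jE(A)=ED^j(A)\subseteq\m$, we have $E(A)\subseteq I$, and $I$ is defined by the conditions with $j<p^s$. Hence $A=B\oplus I$ and $P$ is the minimal polynomial of $D$ on $A/I$, which gives (iii). By (ii) there is $h$ with $(D^jh)(0)=0$ for $j<p^s-1$ and $(D^{p^s-1}h)(0)=1$. Leibniz's rule now gives (iv).
\end{proof}

\subsection{}
In types $H$ and $K$ write $D_i=X_{f_i}$, taking $f_i\in\m$ in type $H$. In type $H$ we have $D(f_i)=-D_i(f_0)=0$. Hence $\omega(D_i,D_j)=0$ and $V$ is isotropic. The same holds for $\hat D$ and the $\zeta f_i$ in type $K$. In particular, $V\cap\Pi$ is isotropic in $\Pi$.

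\begin{prop}\label{p1}
Let $D\in\g$.
\begin{itemize}
\item[(i)] We have $s\le\mu$ and $\dim\ker D\ge p^{n-\mu}$. In type $S$ there is a unique $u\in\m$ with $du=\omega(\,\cdot\,,D_0,\ldots,D_{n-2})$.
\item[(ii)] The characteristic polynomial $\chi_D$ of $D$ on $A$ equals $\Phi_D^{p^{n-\mu}}$, where $\Phi_D=t^{p^\mu}+\sum_{i<\mu}\varphi_i(D)t^{p^i}$ and $\varphi_i\in\k[\g]$ is homogeneous of degree $p^\mu-p^i$.
\item[(iii)] We have $\rho\le\mu$ and $\Phi_D=R\circ P$, where $R=\prod_{\lambda\in\Lambda}(t-\lambda)^{p^{\mu-\rho}}$. In particular, $\Phi_D(D)(0)=0$, and $\varphi_0(D)=0$ if $\rho<\mu$.
\end{itemize}
\end{prop}
\begin{proof}
(a) The open set $\{s\ge\mu\}$ meets the shifted torus, so it is dense. It suffices to prove (i) on a dense set. In type $W$ there is nothing to prove. Moreover, $s=n$ gives $I=0$ and $\chi_D=P$, so $\chi_D$ is a $p$-polynomial for every $D\in W$.

In types $H$ and $K$, isotropy gives $s\le\mu$. If $s=\mu$, then the $f_i$, respectively the $\zeta f_i$, with $i<\mu$ have independent differentials at $0$. Their monomials with exponents less than $p$ are therefore linearly independent, and $p^m$ of them lie in $A$.

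\smallskip
\noindent(b) In type $S$ the eigenvalue $0$ of $D$ is never simple. Otherwise $A=\k\oplus D(A)$, although $\int$ kills both summands. So for general $D$, as on the shifted torus, it has multiplicity $p$. Then $D_1,\ldots,D_{n-1}$ span a torus $\t$, and for general $D$ this torus has dimension $n-1$ and embeds in $T$. By \cite[Theorem~7.5.1]{St}, any such torus is spanned by the $z_i\partial/\partial z_i$, $i<n$, for suitable generators $z_1-1,\ldots,z_{n-1}-1,y$ of $\m$. Put $\theta_i=dz_i/z_i$. By $\t$-invariance,
$$\omega=g(y)\,dy\wedge\theta_1\wedge\cdots\wedge\theta_{n-1},\qquad D=h_0(y)\partial_y+\textstyle\sum_{i\ge1}h_i(y)z_i\partial_{z_i}.$$
The form $i_D\omega$ is the differential of a $\t$-invariant form. So it is a sum of terms $da(y)\wedge\theta_{i_1}\wedge\cdots\wedge\theta_{i_{n-2}}$. Thus $h_0=0$ and all the forms $h_ig\,dy$ are exact. The form in (i) is a linear combination of these, because $D_1,\ldots,D_{n-2}\in\t$. Finally, $D(y)=0$ gives the two inequalities.

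\smallskip
\noindent(c) By (i) and Lemma~\ref{l1}(i), $\rho\le\mu$. If $s=\mu$, then $\Lambda=0$, so $E$ is nilpotent. Together with Lemma~\ref{l1}(iii), this shows that the $p$-polynomials $P$ and $\chi_D$ have the same roots. Hence $\chi_D=P^{p^{n-\mu}}$. The coefficients of $P$ are thus rational functions on $\g$ whose $p^{n-\mu}$th powers are polynomials, so they are polynomials. This proves (ii), and $\Phi_D(D)(0)=0$ holds by density. Therefore $\Phi_D=R\circ P$ for some $p$-polynomial $R$ of degree $p^{\mu-s}$. Its roots are the eigenvalues of $E$ on $A$, which gives (iii).
\end{proof}

In types $S$, $H$, $K$ respectively, we call
$$u^a,\qquad \textstyle\prod_{i<\mu}f_i^{a_i},\qquad\prod_{i<\mu}(\zeta f_i)^{a_i}\qquad(0\le a,a_i<p)$$
the {\it standard monomials}. They depend polynomially on $D$, are killed by $D$, and are linearly independent when $s=\mu$. In type $K$, each $A_j$ contains $p^m$ of them. Linear independence of all the standard monomials is equivalent to the nonvanishing of
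$$w(D)=u^{p-1},\qquad\textstyle\prod_{i<\mu}f_i^{p-1},\qquad\prod_{i<\mu}(\zeta f_i-f_i(0))^{p-1}$$
respectively. This condition has the shape of Fedder's criterion for $F$-purity \cite{Fe}.

\subsection{}
We need two facts about families of linear maps.

\begin{lemma}\label{l2}
Let $b(D)\colon M\to M'$ be linear maps depending polynomially on $D\in\g$, and let $\ell$ be the least dimension of their kernels. Let $\kappa\colon\g\to\wedge^\ell M$ be a polynomial map with $\kappa(D)\in\wedge^\ell\ker b(D)$ for general $D$. If the zero set of $\kappa$ has codimension at least $2$, then $\kappa(D)\ne0$ whenever $\dim\ker b(D)=\ell$.
\end{lemma}
\begin{proof}
Over the open set where the kernel has dimension $\ell$, the map $\kappa$ is a nonzero section of a line bundle. Its zero set there is empty or a divisor.
\end{proof}

\begin{lemma}\label{l3}
Let $0\to F_3\to F_2\to F_1\to F_0\to0$ be a complex of vector bundles on a smooth variety. Every component of the set of points where the complex of fibres is not exact has codimension at most $3$.
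\end{lemma}
\begin{proof}
Localise at a component of larger codimension. The homology has finite length and is not zero. By the acyclicity lemma \cite{PS}, the complex is a free resolution of its last cokernel. This nonzero module of finite length then has projective dimension at most $3$, contrary to the Auslander--Buchsbaum formula.
\end{proof}

\section{\bf Derivations with the least number of constants}

\subsection{}
We first study perturbations of $D\in\g$. Put $J_0(X)=J(X)|_\Pi$ in type $K$ and $J_0=J$ otherwise. The eigenvalues of $J_0(E)$ span $\Lambda$, since the multiplier in type $K$ is a sum of two of them. Define
$$T_D=\{(\dot P(\ad D)Y)(0)\mid Y\in\g\},\qquad\yy=\g\cap IW,\qquad\jj=J_0(\yy).$$

\begin{lemma}\label{l4}
\begin{itemize}
\item[(i)] $V\subseteq T_D$. Moreover, $T_D=T$ in type $W$, and in type $S$ if $s<\mu$. In type $H$ we have $T_D=V^\perp$. In type $K$ we have $\dim T_D\ge n+1-s$ if $V\not\subseteq\Pi$.
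\item[(ii)] Let $s<\mu$. All elements of $D+\yy$ have the same $V$, $P$ and $I$, and the morphism $\vartheta\colon\yy\to\jj$, $Y\mapsto J_0(P(D+Y))$, is smooth.
\item[(iii)] Let $s<\mu$, and in type $K$ let $V\not\subseteq\Pi$. Then $\jj$ contains a torus of dimension $\mu-s$.
\end{itemize}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{l1}(iv) to submodules $M$ of $\PP$. In types $H$ and $K$, a multiple of $\xtop$ may have to be subtracted from $\beta$ to put $X_\beta$ in $\g$. This affects nothing. Indeed, $\xtop\in I^2$, and for $j<p^s$ the element $D^j\xtop$ lies in $\m^{(n-s)(p-1)}$. That ideal is contained in $\m^2$, and in $\m^4$ if $s<\mu$.

\smallskip
\noindent(a) In type $W$ take $M=W$. In type $S$ take $M=I\Omega^{n-2}$. This shows that $T_D$ contains every hyperplane through $V$. In type $H$ take $M=I$, which gives $V^\perp\subseteq T_D$. The opposite inclusion holds because $D\dot P(D)g=Eg\in I$ for all $g\in A$.

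In type $K$, taking $M=I$ and $M=A_1$ shows that the image of $\dot P(D)A_1$ in $A/\m^2$ contains $V^0$ and an element with nonzero constant term. If $V\not\subseteq\Pi$, then $z\notin V^0$, and the bound on $\dim T_D$ follows. Next let $h'=\dot P(D)h$, computed in $A$. Then $h'(0)=1$ and $Dh'=Eh\in I$, so $h'\in1+I$. In $A_1$ we have $\dot P(D)(hf_i)=h'f_i\in f_i+I$. Hence $f_i\in\dot P(D)A_1+\m^2$ and $D_i(0)\in T_D$. This proves (i).

\smallskip
\noindent(b) The elements of $D+\yy$ preserve $I$ and induce the same derivation of $A/I$. So they have the same $V$, $P$ and $I$, and $P(D+\yy)\subseteq\yy$. It suffices to show that the differential $J_0\circ\dot P(\ad D)$ of $\vartheta$ at $0$ is onto. By Lemma~\ref{l1}(iv), we need a $D$-submodule $M\subseteq\PP$ with
$$X_M\subseteq IW,\qquad J_0(X_M)\supseteq\jj,\qquad J_0(X_{\m M})=0.$$
In type $W$ take $M=IW$, and in types $S$ and $H$ take $M=I^2\PP$. Then $J(X_M)$ consists of all elements of $\mathfrak{gl}(T)$, $\mathfrak{sl}(T)$ or $\mathfrak{sp}(T)$ which kill $V$. This space contains $\jj$, and the other two conditions are clear.

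In type $K$ take $M=\{g\mid X_g\in IW\}$. Then $I^2\subseteq M\subseteq I$. It is an $A$-module because $X_{ag}-aX_g\in gW$ by (\ref{contact}). Also $\m M\subseteq z\m+\m^3$, so $J_0(X_{\m M})=0$.

\smallskip
\noindent(c) In types $W$, $S$, $H$, part (iii) follows from the description of $\jj$ just obtained. In type $K$, the inclusion $I^2\subseteq M$ shows that $\jj$ contains all elements of $\mathfrak{sp}(\Pi)$ which kill $V\cap\Pi$. This subspace is isotropic of dimension $s-1$, so we get a torus of dimension $m-s+1$.
\end{proof}

\subsection{}
Put $\delta=0$ in type $W$ and $\delta=1$ otherwise. Let $\NN_s=\{D\in\NN\mid s(D)=s\}$.

\begin{prop}\label{p2}
If $s<\mu$, then $\NN_s$ has codimension at least $2\mu-s+\delta$ in $\g$.
\end{prop}
\begin{proof}
Let $X$ be a component of $\NN_s$ and $D\in X$. Then $P=t^{p^s}$. In type $K$, assume for now that $D$ can be chosen with $V\not\subseteq\Pi$. The map $D'\mapsto D'_s(0)$ vanishes on $X$ and on $D+\yy$, and its differential at $D$ has image $T_D$. So near $D$ both $X$ and $D+\yy$ lie in a smooth subvariety of codimension $\dim T_D$. By Lemma~\ref{l4}(iii), the nilpotent elements of $\jj$ have codimension at least $\mu-s$. As $\vartheta$ is smooth, the same bound holds for $X\cap(D+\yy)$ in $D+\yy$. The intersection inequality in that smooth subvariety gives
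$$\codim X\ge\dim T_D+\mu-s.$$
By Lemma~\ref{l4}(i), $\dim T_D\ge\mu+\delta$ in every type, as required.

Now suppose that $\g=K_n$ and that $V\subseteq\Pi$ at all points of $X$. Then $f_0(0),\ldots,f_s(0)$ vanish on $X$. So does the linear part of $f_s$, because $D_s$ is nilpotent and $D_s(0)=0$. The differential of $f_i$ at $D$ is $g\mapsto D^{p^i-1}g$, computed in $A_1$. By Lemma~\ref{l1}(ii), the first $s+1$ functions have independent differentials, and these differentials kill $I$. By Lemma~\ref{l1}(iv), the linear parts of the elements of $D^{p^s-1}I$ fill $V^0$. As before, a correction by $\xtop$ changes nothing. So $\codim X\ge(s+1)+(n-s)=2\mu$, which suffices if $s\ge1$.

Finally, $\g\cap\m W$ has codimension $n$ and contains the diagonal torus. Hence $\codim\NN_0\ge n+\mu\ge2\mu+1$.
\end{proof}

The sets $\{s\le s_0\}$ are closed cones, so each of their components meets $\NN=\varphi^{-1}(0)$. For $s_0<\mu$ we deduce that
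\begin{equation}\label{codim}
\begin{aligned}
\codim\{s\le s_0\}&\ge\mu-s_0+\delta,\\
\codim\{s\le s_0,\ \varphi_0=0\}&\ge\mu-s_0+\delta+1.
\end{aligned}
\end{equation}

\subsection{}
The next result is the basis for everything that follows.

\begin{theorem}\label{t1}
For $D\in\g$ the following are equivalent:
\begin{itemize}
\item[(i)] $\rho(D)=\mu$.
\item[(ii)] $\dim\ker D=p^{n-\mu}$.
\end{itemize}
In types $S$, $H$, $K$ they are also equivalent to
\begin{itemize}
\item[(iii)] $w(D)\ne0$.
\end{itemize}
The set $Z=\{\rho<\mu\}$ is a closed cone of pure codimension $2+\delta$, and its points with $s=\mu-1$ are dense in it.
\end{theorem}
\begin{proof}
(a) Lemma~\ref{l1}(i) shows that (i) implies (ii). Suppose that $\g=W_n$ and $\rho<n$. By Proposition~\ref{p1}(iii), $\chi_D=Q^p$ for a $p$-polynomial $Q$ with $Q(D)(0)=0$. If $\ker D=\k$, then $D$ has a single Jordan block with eigenvalue $0$. Its size exceeds the order of $Q$ at $0$, so $1\in Q(D)A\subseteq\m$. This is absurd, so (ii) implies (i) in type $W$.

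\smallskip
\noindent(b) In the other types, $\{s<\mu\}$ has codimension at least $2$ by (\ref{codim}). We may therefore apply Lemma~\ref{l2} to the wedge product of the standard monomials. In types $S$ and $H$ this shows that (ii) implies (iii). In type $K$ it gives:
\begin{equation}\label{Aj}
\begin{gathered}
\text{if }\dim\ker D|_{A_j}=p^m,\text{ then the standard monomials}\\
\text{in $A_j$ are linearly independent.}
\end{gathered}
\end{equation}
Assume (ii). If $f_i(0)\ne0$ for some $i\le m$, then multiplication by $\zeta f_i$ identifies all the $D$-modules $A_j$, and (\ref{Aj}) gives (iii). Otherwise $w(D)$ is itself a standard monomial, lying in $A_{-m-1}$. It is nonzero by (\ref{dual}) and (\ref{Aj}).

\smallskip
\noindent(c) Suppose $\rho<\mu$. We show that $w(D)=0$. In type $K$ we pass to $\hat D$, so it is enough to treat type $S$ and the case of a symplectic form in $2\mu$ variables. Put $r=\mu-s$. Replacing $D_s,\ldots,D_{\mu-1}$ by $E,E^p,\ldots,E^{p^{r-1}}$ is a unitriangular change, and it does not alter $w(D)$. Let $U=T/V$ in type $S$ and $U=V^\perp/V$ in the symplectic case. Let $L$ be the endomorphism of $U$ induced by $J(E)$.

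In type $S$ we get $u\in\m^{r+1}=\m^{n-s}$. The component $\bar u$ of degree $r+1$ lies in $\OO(U)$ and satisfies
$$d\bar u=\pm\bar\omega(\,\cdot\,,L,L^p,\ldots,L^{p^{r-1}})$$
for a constant volume form $\bar\omega$ on $U$. By Lemma~\ref{l1}(i), $w(D)\ne0$ would force $\bar w:=\bar u^{p-1}\ne0$.

In the symplectic case, the linear parts of the Hamiltonians of $D_0,\ldots,D_{s-1}$ are independent and cut out $V^\perp$. The Hamiltonians of the $E^{p^j}$ lie in $\m^2$. Their quadratic parts lie in $\OO(T/V)$ and induce, up to sign, the Hamiltonians $q_j\in\OO(U)$ of the $L^{p^j}$. So $w(D)$ has order at least $(s+2r)(p-1)=(2\mu-s)(p-1)$. By Lemma~\ref{l1}(i), $w(D)\ne0$ would force $\bar w:=\prod_{j<r}q_j^{p-1}\ne0$.

In both cases $\bar w$ lies in the socle of $\OO(U)$, on which $\mathrm{SL}(U)$ acts trivially. Choose a Borel subalgebra of $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$ containing $L$. Choose a cocharacter of $\mathrm{SL}(U)$ or $\mathrm{Sp}(U)$ whose weights are nonnegative on this subalgebra and positive on its nilradical. Since $\dim\Lambda<r$, the element $\prod_{\lambda\in\Lambda}(L-\lambda)$ is a nontrivial linear combination of $L,\ldots,L^{p^{r-1}}$, and it lies in the nilradical. An invertible linear substitution of these $r$ elements only rescales $\bar w$. Hence $\bar w$ is a sum of vectors of positive weight, so $\bar w=0$. Thus (iii) implies (i).

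\smallskip
\noindent(d) By (ii), $Z$ is a closed cone. In type $W$ it is the locus where the $p^n\times(p^n-1)$ matrix of $D\colon A/\k\to A$ drops rank, so its components have codimension at most $2$. In the other types, let $F$ be a vector space with a basis indexed by the standard monomials. Consider the complex
$$0\to F\to A\xrightarrow{\,D\,}A\to F^*\to0,$$
with $\hat A$ in place of $A$ in type $K$. The last map is the transpose of the first with respect to $\int fg$, or to the pairing (\ref{dual}). By the equivalences just proved and Lemma~\ref{l1}(i), the complex is exact precisely off $Z$. So the components of $Z$ have codimension at most $3$, by Lemma~\ref{l3}.

On the other hand, $Z\subseteq\{s<\mu,\ \varphi_0=0\}$. By (\ref{codim}), $\codim Z\ge2+\delta$, and the part of $Z$ with $s\le\mu-2$ has codimension at least $3+\delta$.
\end{proof}

\section{\bf The differential criterion and the fibres of $\varphi$}

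\subsection{}\label{ss41}
Let $\QQ$ be the space of $p$-polynomials of degree less than $p^\mu$. We regard $({\rm d}\varphi)_D$ as a linear map ${\rm d}\Phi\colon\g\to\QQ$. Evaluation $Q\mapsto Q(D)(0)$ maps $\QQ$ onto $V$, with kernel $\QQ_0=\{Q\circ P\mid\deg Q<p^{\mu-s}\}$. Differentiate the identity $\Phi_D(D)(0)=0$ and use $\dot\Phi_D=(\dot R\circ P)\dot P$. Writing $J=J(E)$, we get
\begin{equation}\label{diff}
\{({\rm d}\Phi(Y))(D)(0)\mid Y\in\g\}=\dot R(J)\,T_D.
\end{equation}

\begin{prop}\label{p3}
If $\rho(D)=\mu$, then $\varphi$ is smooth at $D$.
\end{prop}
\begin{proof}
Here $\dot R(0)\ne0$. Since $JV=0$ and $V\subseteq T_D$, the right-hand side of (\ref{diff}) contains $V$. It remains to show that $\QQ_0\subseteq{\rm d}\Phi(\g)$, and we may assume $s<\mu$.

Let $Q$ be a $p$-polynomial of degree less than $p^{\mu-s}=|\Lambda|$. Then $Q(E)\in\yy$. By Lemma~\ref{l4}(ii) there is a formal arc $Y(\epsilon)$ in $\yy$ with $Y(0)=0$ and
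$$\vartheta(Y(\epsilon))=J_0(E)+\epsilon Q(J_0(E)).$$
We have $\Phi_{D+Y(\epsilon)}=(R+\epsilon R_1+\cdots)\circ P$, and the first factor kills the eigenvalues of $\vartheta(Y(\epsilon))$. By additivity it kills $\lambda+\epsilon Q(\lambda)$ for every $\lambda\in\Lambda$. Hence $R_1+\dot R(0)Q$ vanishes on $\Lambda$. Its degree is less than $|\Lambda|$, so it is zero. Thus ${\rm d}\Phi(Y'(0))=-\dot R(0)\,Q\circ P$.
\end{proof}

\begin{theorem}\label{t2}
The morphism $\varphi$ is flat and surjective. Each scheme-theoretic fibre $F_\eta=\varphi^{-1}(\eta)$ is a reduced irreducible complete intersection. In types $S$, $H$, $K$, every fibre is normal.
\end{theorem}
\begin{proof}
The diagonal torus maps onto $\A^\mu$ and meets $\NN$ only in $0$. So the $\varphi_i$ form a homogeneous regular sequence and $\varphi$ is flat. For any closed cone $B$ we have $\dim(F_\eta\cap B)\le\dim(\NN\cap B)$, by semicontinuity and scaling. By Proposition~\ref{p2}, the set $F_\eta\cap\{s<\mu\}$ therefore has codimension at least $1+\delta$ in $F_\eta$. Its complement is smooth by Proposition~\ref{p3}. Serre's criteria show that $F_\eta$ is reduced, and normal if $\delta=1$.

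If $\delta=1$, the cone $\NN$ is connected and normal, hence irreducible. In type $W$, let $D\in\NN_n$. Then $a\mapsto\sum_j(D^ja)(0)\,t^{(j)}$ is an isomorphism of $A$ onto the divided power algebra of dimension $p^n$, and it takes $D$ to $d/dt$. So the dense subset $\NN_n$ of $\NN$ is one orbit of the connected group $\mathrm{Aut}\,A$, and again $\NN$ is irreducible. Finally, $\k[F_\eta]$ has a filtration whose graded algebra is the domain $\k[\NN]$, so it is a domain.
\end{proof}

It follows that $\varphi_0$ is an irreducible polynomial, since $\varphi$ is flat with integral fibres.

\subsection{}
We turn to the converse of Proposition~\ref{p3}. The exceptional pairs are listed in Subsection~\ref{exc}.

\begin{theorem}\label{t3}
If $(\g,p)$ is not exceptional, the following are equivalent for $D\in\g$:
\begin{itemize}
\item[(i)] $\dim\ker D=p^{n-\mu}$.
\item[(ii)] ${\rm d}\varphi_0,\ldots,{\rm d}\varphi_{\mu-1}$ are linearly independent at $D$.
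\item[(iii)] $D$ is a smooth point of $F_{\varphi(D)}$.
\end{itemize}
For every exceptional pair, some $D$ satisfies {\rm(ii)} but not {\rm(i)}.
\end{theorem}
\begin{proof}
(a) Conditions (ii) and (iii) are equivalent by Theorem~\ref{t2}, and (i) implies (ii) by Theorem~\ref{t1} and Proposition~\ref{p3}. Suppose that (ii) holds somewhere on $Z$. As it is an open condition, it holds at some $D\in Z$ with $s=\mu-1$. There $J$ is nilpotent and $R=t^p$, so (\ref{diff}) gives
\begin{equation}\label{key}
V=J^{p-1}T_D.
\end{equation}
Assume first that $\mu\ge2$, so that $V\ne0$.

In type $W$ we have $\dim T/V=1$, so $J^2=0$ and $\dim JT\le1$. Then (\ref{key}) forces $p=2$ and $n=2$.

In types $S$ and $H$, the space $T_D$ is $J$-stable and $\dim T_D/V=2$. So $J^3T_D=0$ and $\dim J^2T_D\le1$. Then (\ref{key}) forces $p=3$ and $\mu=2$.

In type $K$ we have $JT\subseteq\Pi$, so $V$ is a Lagrangian subspace of $\Pi$. Write $E=X_e$. Then $e\in\m^2$, and its quadratic part lies in $\OO(T/V)$ by Lemma~\ref{l1}(i). By (\ref{contact}), $JT$ is orthogonal to $V$ in $\Pi$. So $JT\subseteq V$ and $J^2=0$, which contradicts (\ref{key}).

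\smallskip
\noindent(b) Let $(\g,p)$ be $(W_2,2)$, $(S_3,3)$ or $(H_4,3)$, and apply Lemma~\ref{l4}(ii) to $\partial/\partial x_1$. The image of $\vartheta$ is an open neighbourhood of $0$ in $\jj$, and $\jj$ contains nilpotent elements with one Jordan block on $T$. So some $D\in\partial/\partial x_1+\yy$ has $J$ of this kind. Then $D\in Z$ and (\ref{key}) holds.

On $D+\yy$ we have $R=t^p+ct$. Here $c$ is the trace (for $p=2$) or the determinant (for $p=3$) of $\vartheta$ on $T_D/V$. As $\vartheta$ is smooth, and $J\ne0$ on $T_D/V$ when $p=3$, we have ${\rm d}c\ne0$ at $D$. So $\QQ_0\subseteq{\rm d}\Phi(\g)$, and (ii) holds at $D$.

\smallskip
\noindent(c) It remains to treat $\mu=1$. For $W_1$ with $p\ge5$ we quote \cite{P14}. For $W_1$ with $p=2$ the form $\varphi_0$ is linear, and (ii) holds at $0\in Z$. For $p=3$ it is a nondegenerate quadratic form, and (ii) holds at $x_1^2\partial_1\in Z$.

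Let $\g=H_2$ and $D=X_f$ with $f\in\m$. If $\int f^{p-1}\ne0$, then $\ker D=\k[f]$ by Theorem~\ref{t1}, and $\int gh$ is nondegenerate on it. So $\ker D\cap D(A)=0$. The eigenvalue $0$ then has multiplicity $p$, and $\varphi_0(D)\ne0$. Hence the irreducible polynomial $\varphi_0$ divides $\int f^{p-1}$. Both have degree $p-1$, and $f=xy$ shows that the latter is nonzero. So they are proportional, and ${\rm d}\varphi_0(X_g)$ is a nonzero multiple of $\int f^{p-2}g$ for $g\in\m$.

If $D\in Z$, a linear symplectic change of variables gives $f\in\k y^2+\m^3$. Give $x$ weight $2$ and $y$ weight $3$. Every term of $f^{p-2}g$ has weight at least $6(p-2)+2$, whereas $\xtop$ has weight $5(p-1)$. So ${\rm d}\varphi_0=0$ at $D$ if $p>5$. For $p=5$ the pair $f=y^2+x^3$, $g=x$ gives $\int f^{p-2}g\ne0$. For $p=3$ so does the pair $f=y^2$, $g=x^2$.
\end{proof}

\begin{corollary}
Suppose $(\g,p)$ is not exceptional. Then $F_\eta$ is smooth if and only if $\eta_0\ne0$. If $\eta_0=0$, its singular locus $F_\eta\cap Z$ has pure codimension $1+\delta$ in $F_\eta$. In particular, a fibre in type $W$ is normal only if it is smooth.
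\end{corollary}
\begin{proof}
We know that $\varphi_0$ vanishes on $Z$. If $\eta_0=0$, the points of $F_\eta$ in the diagonal torus lie in $Z$. The set $F_\eta\cap Z$ is cut out of $Z$ by $\mu-1$ equations, so its components have codimension at most $1+\delta$ in $F_\eta$. The opposite bound was obtained in the proof of Theorem~\ref{t2}.
\end{proof}

\section{\bf The regular elements}

\subsection{}
We begin with the three series in which regularity is governed by $\rho$.

\begin{theorem}\label{t4}
Let $D\in\g$.
\begin{itemize}
\item[(i)] Let $\g=W_n$ with $(p,n)\ne(2,2),(3,1)$, or let $\g=K_{2m+1}$ with $p\nmid m+2$. Then $D$ is regular if and only if $\rho(D)=\mu$.
\item[(ii)] Let $\g=H_{2m}$, or let $\g=K_{2m+1}$ with $p\mid m+2$. Then $D$ is regular if and only if $\rho(D)=\mu$ and $1\notin D(A)$.
\end{itemize}
The regular centralisers have dimension $n$, $p^m$, $p^m-2$ and $p^m-1$ in these four cases respectively.
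\end{theorem}
\begin{proof}
(a) Let $\g=W_n$ and $\rho=n$. No nonzero $p$-polynomial of degree less than $p^n$ kills $D$. Indeed, it would have the form $Q\circ P$, with $Q$ vanishing on $\Lambda$ and of degree less than $|\Lambda|$. So $D_0,\ldots,D_{n-1}$ are linearly independent. By Lemma~\ref{l1}(i) they span $\cc(D)$. Thus the minimal dimension is $n$, and it is attained off $Z$.

Let $n\ge3$ and suppose that $Z$ contains a regular element. Regularity is an open condition, so it contains a regular $D$ with $s=n-1\ge2$. Apply Lemma~\ref{l2} to $D_0\wedge\cdots\wedge D_{n-1}$, using $\codim Z=2$. We find that $D_0,\ldots,D_{n-1}$ is a basis of $\cc(D)$. So the kernel of the semilinear map $X\mapsto X^p$ on $\cc(D)$ has dimension at most $1$. By Theorem~\ref{t1} there is a nonzero $a\in\m\cap\ker D$. As $D_0,D_1$ form part of an $A$-basis of $W$, the elements $aD_0,aD_1\in\cc(D)$ are linearly independent. But $(aD_i)^p=a^pD_i^p=0$, a contradiction.

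For $n\le2$ and $p$ odd we quote \cite{P14}. For $(p,n)=(2,1)$, both conditions say that $D\ne0$.

\smallskip
\noindent(b) Let $\g=H_{2m}$. Then $\cc(D)\cong\{g\in A\mid\int g=0,\ Dg\in\k\}/\k$. The orthogonal complement of $\ker D$ is $D(A)$, so $\int$ vanishes on $\ker D$ if and only if $1\in D(A)$. Hence $\dim\cc(D)=\dim\ker D-2$ if $1\notin D(A)$, and $\dim\cc(D)\ge\dim\ker D-1$ otherwise. A general element of the diagonal torus has $\rho=m$ and $D(A)\subseteq\m$. The claim now follows from Theorem~\ref{t1}.

\smallskip
\noindent(c) In type $K$, the centraliser of $D$ among all contact fields is $\ker D|_{A_1}$. The standard monomials and Lemma~\ref{l1}(i) show that its dimension is always at least $p^m$, and equals $p^m$ if $\rho=\mu$. We claim that it exceeds $p^m$ on $Z$. By Theorem~\ref{t1} we may assume that $s=m$.

If some $f_i(0)\ne0$, then $A_1\cong A_0$ as $D$-modules and Theorem~\ref{t1} applies. Otherwise all $f_i$ lie in $\m$. Write $E=X_e$, where $e=f_m+\sum_{i<m}a_if_i$. As $E$ is nilpotent, $e\in\m^2$. The element
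$$f_0^{p-2}f_1^{p-1}\cdots f_{m-1}^{p-1}e^{p-1}\in A_{-m-2}$$
is killed by $D$. Its order is at least $(m+2)(p-1)-1$, which exceeds $(n-s)(p-1)$. So it is zero by Lemma~\ref{l1}(i). This is a nontrivial relation among the standard monomials in $A_{-m-2}$, and the claim follows from (\ref{Aj}) and (\ref{dual}).

This settles the case $p\nmid m+2$. If $p\mid m+2$, then $\cc(D)$ is the kernel of $\int$ on $\ker D|_{A_1}$. Here $A_1^*\cong A_0$, so $\int$ vanishes on $\ker D|_{A_1}$ if and only if $1\in D(A)$. We conclude as in (b).
\end{proof}

\begin{rem}
The normal form of \cite[Theorem~2]{P14} extends to characteristic $2$. For any $p$, an element $D\in W_n$ has $\rho=n$ if and only if it is conjugate under $\mathrm{Aut}\,A$ to
$$\partial_1+x_1^{p-1}\partial_2+\cdots+x_1^{p-1}\cdots x_{r-1}^{p-1}\partial_r+\textstyle\sum_{i>r}\gamma_i(\epsilon_i+x_i)\partial_i,$$
with $0\le r\le n$, $\epsilon_i\in\{0,1\}$ and the $\gamma_i$ independent over $\F_p$.

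Such derivations have kernel $\k$. Conversely, let $\rho=n$. As $R$ is separable, $0$ has the same multiplicity $p^r$ as a root of $\chi_D$ and of $P$. The generalised $0$-eigenspace $B$ of $D$ is a subalgebra and a single Jordan block. The map $a\mapsto\sum(D^ja)(0)t^{(j)}$ identifies it with a divided power algebra, and the generators $x_{i+1}=(-1)^it^{(p^i)}$ give the first $r$ terms.

The eigenvalues of $E$ on $\OO(T/V)$ are simple. By Lemma~\ref{l1}(i) applied to $D-\gamma$, an eigenvector of $D$ with eigenvalue $\gamma$ is therefore a unit if $P(\gamma)=0$. Its leading term lies in $V^0$ if $P(\gamma)$ is an eigenvalue of $E$ on $V^0$. Take $s-r$ such units, one for each element of an $\F_p$-basis of the roots of $P$. Together with $B$ they generate $A/I$. Add $n-s$ eigenvectors whose linear parts span $V^0$. After rescaling, these $n-r$ eigenvectors are the required $\epsilon_i+x_i$.
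\end{rem}

\subsection{}
Now let $\g=S_n$ and $C=\k[U]/(U^p)$. Suppose $s(D)=n-1$. Then $du(0)\ne0$, so $\ker D=\k[u]\cong C$ by Theorem~\ref{t1}. Also $D_0,\ldots,D_{n-2}$ is an $A$-basis of $\{X\in W\mid X(u)=0\}$. As $D$ commutes with all $D_i$, there are unique $c_0,\ldots,c_{n-2}\in C$ with
\begin{equation}\label{ci}
D_{n-1}+\textstyle\sum_{i=0}^{n-2}c_i(u)D_i=0.
\end{equation}
Their constant terms are the $\varphi_i(D)$. The set $\{s<n-1\}$ has codimension at least $2$, so the coefficients of the $c_i$ extend to homogeneous polynomial functions on $\g$. We put $c_{n-1}=1$.

\begin{theorem}\label{t5}
An element $D\in S_n$ is regular if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\varphi_0(D)\ne0$.
\item[(ii)] $s(D)=n-1$, and either $c_0\ne0$ or $1,c_1,\ldots,c_{n-2}$ are linearly independent.
\end{itemize}
The regular centralisers have dimension $\ell=(n-1)(p-1)$.
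\end{theorem}
\begin{proof}
(a) In parts (a) and (b) we assume that $s=n-1$. The operator $\Psi=\sum_{i=0}^{n-1}c_i(u)D^{p^i-1}$ is $\k[u]$-linear, and $D\Psi=\Psi D=0$. By Lemma~\ref{l1}(iv) it maps $A$ onto $\k[u]$, so its kernel is $D(A)$. Hence $\int=\res\circ\Psi$ for a nonzero linear form $\res$ on $C$.

As a function of $D$, the element $u$ has degree $q=(p^{n-1}-1)/(p-1)$, and $\Psi$ has degree $(p-1)q$. So $\res(U^j)$ is a regular function on $\{s=n-1\}$, homogeneous of degree $(j-p+1)q$. It extends to a polynomial on $\g$. Therefore $\res$ is a fixed nonzero multiple of the coefficient of $U^{p-1}$.

For $g=(g_0,\ldots,g_{n-2})\in C^{n-1}$ put $g_{n-1}=0$ and
$$Y_g=\textstyle\sum_ig_i(u)D_i,\qquad\Gamma_j(g)=\res(c_0g_j-c_jg_0)\quad(1\le j\le n-1).$$
These formulas make sense for every $D\in\g$. The map $\Gamma\colon C^{n-1}\to\k^{n-1}$ is onto if and only if $c_0\ne0$ or $1,c_1,\ldots,c_{n-2}$ are independent.

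Let $\theta$ be a closed $1$-form and put $\gamma_j=\theta(D_j)-D^{p^j-1}(\theta(D))$. By Cartan's formula $d\gamma_j=0$, so $\gamma_j\in\k$; also $\gamma_0=0$. For $j\ge1$ we have
$$\textstyle\int g_j(u)\theta(D_j)=\gamma_j\int g_j(u)=\gamma_j\,\res(c_0g_j).$$
By (\ref{ci}), $\Psi(\theta(D))=-\sum_{j\ge1}\gamma_jc_j(u)$. Hence
$$\textstyle\int\theta(Y_g)=\sum_{j=1}^{n-1}\gamma_j\Gamma_j(g).$$
Note that $\gamma_{j+1}=\theta(D_{j+1})-D_j^{p-1}(\theta(D_j))$. For $\theta=a^{p-1}da$ with $a\in\m$, evaluation at $0$ gives $\gamma_{j+1}=(D_ja)(0)^p$. So $(\gamma_1,\ldots,\gamma_{n-1})$ takes all values, and $Y_g\in S_n$ if and only if $\Gamma(g)=0$.

\smallskip
\noindent(b) Thus $g\mapsto Y_g$ embeds $\ker\Gamma$ in $\cc(D)$. In particular, $\dim\cc(D)>\ell$ if $\Gamma$ is not onto.

Any $X\in\cc(D)$ preserves $du$, so $X(u)\in\k$. If $X(u)=0$, then $X=Y_g$ for some $g$. Suppose $X(u)=1$. Bracketing (\ref{ci}) with $X$ shows that all $c_i$ are constant. Taking $\theta=u^{p-1}du$ gives $0=\int u^{p-1}=\res(c_0U^{p-1})$, so $c_0=0$. As $n\ge3$, the map $\Gamma$ is then not onto. So $\dim\cc(D)=\ell$ whenever $\Gamma$ is onto, which is the case for general $D$. This proves the theorem for $s=n-1$.

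\smallskip
\noindent(c) Let $\varphi_0(D)\ne0$. The eigenvalues of $\ad D$ are roots of the separable polynomial $\Phi_D$. So for $N\gg0$ the operator $(\dot\Phi_D(\ad D)/\varphi_0(D))^{p^N}$ is the projection of $\g$ onto the generalised $0$-eigenspace of $\ad D$. Its rank is constant on the connected set $\{\varphi_0\ne0\}$. By (b), the rank is $\ell$ at a general element $D'$ of the shifted torus. Hence $\dim\cc(D)\le\ell$ and $D$ is regular.

\smallskip
\noindent(d) We show that $\{c_0=0\}$ has codimension at least $2$. The $c_i$ of the element $D'$ above are constant. So by (a), $D=(1+v)D'$ lies in $S_n$, where $v=u(D')$. We have $D_j=D'_j$ for $j\ge1$, whence $c_0(u)=\varphi_0(D')/(1+v)$ is not constant. Thus some coefficient of $c_0$ is a nonzero polynomial on $\g$ of smaller degree than the constant term $\varphi_0$. As $\varphi_0$ is irreducible, the claim follows.

Contract a fixed generator of the top exterior power of $C^{n-1}$ with $\Gamma_1,\ldots,\Gamma_{n-1}$, and apply $g\mapsto Y_g$. This gives a polynomial map $\kappa\colon\g\to\wedge^\ell W$. We have $\kappa(D)\ne0$ if and only if $\Gamma$ is onto and $g\mapsto Y_g$ is injective on $\ker\Gamma$. By (b), $\kappa(D)$ generates $\wedge^\ell\cc(D)$ when $s=n-1$ and $c_0\ne0$. So Lemma~\ref{l2} shows that $\kappa(D)\ne0$ for all regular $D$.

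Finally, let $s<n-1$ and $\varphi_0(D)=0$. Then $\ker\Gamma$ contains every
$$g=(0,a_1U^{p-1},\ldots,a_{n-2}U^{p-1}),\qquad a_i\in\k.$$
If $\rho<n-1$, then $u^{p-1}=0$ by Theorem~\ref{t1}, and $Y_g=0$ for all these $g$. If $\rho=n-1$, then $\dot R(0)\ne0$, so $\dot P(0)=0$. Hence $Y_g=u^{p-1}E$ for one nonzero such $g$. This derivation commutes with $D$. It lies in $\m^{(n-s)(p-1)+1}W$, because $u\in\m^{n-s}$. So it is zero by Lemma~\ref{l1}(i). In both cases $\kappa(D)=0$, and $D$ is not regular.
\end{proof}

\begin{rem}
(1) In types $S$, $H$, $K$, let $D=\partial/\partial x_1+D'$, where $D'$ is a general element of the diagonal torus subject to $D'(x_1)=0$. Then $s=1$, $\rho=\mu$, $\varphi_0(D)=0$ and $1\in D(A)$. So the ${\rm d}\varphi_i$ are independent at $D$, but $D$ is regular only in $K_{2m+1}$ with $p\nmid m+2$. These are therefore the only algebras of the three series for which the ${\rm d}\varphi_i$ detect regularity.

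\smallskip
\noindent(2) For $(p,n)=(3,1)$ and $(2,2)$, restricting vector fields on $\mathbb P^n$ to the Frobenius neighbourhood of a point identifies $\mathfrak{sl}_{n+1}$ with $W_n$. The regular elements are the cyclic matrices. A regular nilpotent matrix fixing the point has $\rho=0$, so these two cases must be excluded from Theorem~\ref{t4}.

\smallskip
\noindent(3) We have not treated the Melikian algebra, nor types $S$, $H$, $K$ in characteristic $2$. For these three types our results are criteria for regularity, and we do not classify the regular conjugacy classes.
\end{rem}

\end{document}
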